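\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathrm N}
\newcommand{\C}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\lid}{\mathcal I_\ell}
\newcommand{\rid}{\mathcal I_r}

\title{Quotients of skew polynomial rings: classification of the MRD codes twisted in the extreme coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lobillo, Santonastaso and Sheekey constructed MRD codes in $M_n(\F_{q^s})$ by restricting the two extreme coefficients of a skew polynomial, and asked which restrictions are possible. We prove that their norm condition is necessary as well as sufficient, and we classify its solutions over large finite fields. For $n\ge3$ and $q>2n^4$, the $\F_q$-linear solutions are the known ones together with exactly two further families, one for $n=3$ and one for $n=4$. The latter gives new MRD codes for every odd $q\ge5$ and every $s$. For $n\ge 40$ and large characteristic, every additive solution belongs to a known family.
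\end{abstract}

\section{Introduction}

The known families of square \emph{maximum rank distance (MRD) codes} with arbitrary minimum distance share one shape. One takes skew polynomials of bounded degree, leaves the inner coefficients free, and imposes a condition on the first and the last. When every nonzero codeword is invertible, the result is a \emph{semifield}. The aim of this paper is to determine all the conditions that can be imposed.

Let $\K=\F_q$ and $\LL=\F_{q^n}$, with norm $\N=\N_{\LL/\K}$, and let $\sigma$ generate $\mathrm{Gal}(\LL/\K)$. Put $R=\LL[x;\sigma]$. If $F\in\K[y]$ is monic and irreducible of degree $s$, with constant coefficient $F_0\ne0$, then $R_F=R/RF(x^n)\cong M_n(\F_{q^s})$. Fix $1\le k<n$ and $\theta\in\LL$ with $\N(\theta)=(-1)^{sk(n-1)}F_0^k$. To an additive subgroup $U\le\LL^2$ of order $q^n$ we attach the code
\[
\C_{F,k}(U)=\Big\{\theta a+\sum_{i=1}^{sk-1}a_ix^i+bx^{sk}\ :\ a_i\in\LL,\ (a,b)\in U\Big\}\subseteq R_F .
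\]
We call $U$ \textbf{admissible} if $\N(a)\neq\N(b)$ for all nonzero $(a,b)\in U$. In that case $\C_{F,k}(U)$ is MRD.

Two kinds of admissible subgroups are known for general $n$. Graphs of monomials give the codes of Sheekey \cite{She20}. Products of two multiples of a subfield of index two give the codes of Lobillo, Santonastaso and Sheekey \cite{LSS} for even $n$, extending \cite{TZ}, and the recent codes of Longobardi, Marino, Santonastaso and Vincotte \cite{LMSV} for odd $n$. For $n=2$ the admissible subgroups are the additive spread sets in $M_2(\F_q)$, and K\"olsch, Santonastaso and Zhou \cite{KSZ} use this to iterate the construction. Pumpl\"un \cite{Pum} allows the graph of any linear bijection and gives criteria for the resulting code to be MRD. The classification of admissible subgroups, phrased in terms of pairs of additive maps, is posed as an open problem at the end of \cite{LSS}; see also \cite[Remark 8]{She16}. Related existence questions for semifields are studied in \cite{SVV,ZZ}.

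We prove the following, for all $F$ and all $k$ unless stated otherwise.
\begin{itemize}
\item Over every finite field, $\C_{F,k}(U)$ is MRD \emph{if and only if} $U$ is admissible (cf. Corollary \ref{cor:iff}).
\item There are two further families of admissible subspaces, for $n=3$, $q\geq4$ and for $n=4$, $q\ge5$ odd (cf. Section \ref{sec:new}). For $k=2$ and every $s$, the second contains codes inequivalent to all those of \cite{She20,LSS} (cf. Theorem \ref{th:newness}).
\item For $n\ge3$ and $q>2n^4$ there are no other $\K$-linear admissible subspaces. In particular, for $n\ge5$ the $\K$-linear MRD codes of this shape are exactly those of \cite{She20,LSS} (cf. Theorem \ref{th:linear}).
\item For $n\ge40$, the same holds for subspaces that are only linear over a large subfield of $\K$, once the codes of \cite{LMSV} are added. This solves the problem for all additive subgroups when $q=p^e$ and $p$ is large in terms of $n$ and $e$ (cf. Theorem \ref{th:additive}).
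\end{itemize}

The classification remains open over small fields, and for subgroups that are not $\K$-linear when $3\le n<40$. Our starting point for it is the strategy of Menichetti \cite{Men96}: over a large field, a determinant without rational zeros must factor over the algebraic closure.

\section{Skew polynomial rings and MRD codes}

\subsection{Quotients of skew polynomial rings}

The centre $E_F$ of $R_F$ is a field of order $q^s$. The simple $R_F$-module $V$ has dimension $s$ over $\LL$ and dimension $n$ over $E_F$. Let $\cD_k$ be the set of monic right divisors of $F(x^n)$ of degree $sk$. As $R_F=\mathrm{End}_{E_F}(V)$, the map $g\mapsto\ker g$ is a bijection from $\cD_k$ to the set of $k$-dimensional $E_F$-subspaces of $V$, and right divisibility corresponds to inclusion.

\begin{proposition}[{see \cite{She20} and \cite[\S3.2]{LSS}}]\label{prop:rank}
A nonzero $a\in R$ of degree at most $sk$ has rank at least $n-k$ in $R_F$, with equality if and only if $a\in\LL^*\cD_k$. The constant coefficient of every $g\in\cD_k$ has norm $\N(\theta)$.
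\end{proposition}

An additive code in $M_n(\F_{q^s})$ of size $q^{snk}$ is \textbf{MRD} if all its nonzero elements have rank at least $n-k+1$. Two codes are \textbf{equivalent} if a map $A\mapsto XA^\rho Y$ sends one onto the other, with $X,Y$ invertible and $\rho$ a field automorphism. The \textbf{idealisers} of $\C$ are $\lid(\C)=\{g:g\C\subseteq\C\}$ and $\rid(\C)=\{g:\C g\subseteq\C\}$. For an MRD code with $k<n$ they are fields \cite{LTZ}.

\subsection{Known constructions}

We say that $U$ is of
\begin{itemize}
\item \textbf{type $S$} if $U=0\times\LL$, or $U=\{(a,\eta a^\rho):a\in\LL\}$ with $\eta\in\LL$ and $\rho\in\mathrm{Aut}(\LL)$;
\item \textbf{type $D$} if $U=\alpha\LL'\times\beta\LL'$, where $[\LL:\LL']=2$ and $\alpha,\beta\in\LL^*$.
\end{itemize}
By Hilbert's Theorem 90, the graph of $\eta a^\rho$ is admissible if and only if $\N_{\LL/\K'}(\eta)\ne1$, where $\K'$ is the fixed field of $\rho$ in $\K$. Up to equivalence, type $S$ gives the codes $S_{n,s,k}$ of \cite{She20}. A subgroup of type $D$ is admissible if and only if $\N(\alpha/\beta)\notin\N(\LL')$. For even $n$ this says that $\N(\alpha/\beta)$ is a nonsquare, and we obtain the codes $D_{n,s,k}$ of \cite{LSS}. For odd $n$ it says that $\N(\alpha/\beta)\notin\F_{\sqrt q}$, and we obtain the codes of \cite{LMSV}.

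\subsection{Rational points and character sums}

We use the following results over a finite field $\F_Q$.
\begin{enumerate}[(F1)]
\item (Chevalley--Warning) A polynomial of degree less than $j(Q-1)$ sums to zero over $\F_Q^j$. A form of positive degree less than its number of variables has a nontrivial zero.
\item (\cite[Theorem 5.4]{CM}) An absolutely irreducible affine hypersurface of degree $\delta$ has a rational point if $Q>2\delta^4$.
\item (\cite{LW}) An absolutely irreducible subvariety of $\mathbb P^j$ of degree at most $\delta$ has a rational point if $Q$ is large in terms of $j$ and $\delta$.
\item (Weil, see \cite{Sch}) Let $\chi$ be a multiplicative and $\psi$ an additive character. Let $g$ be a rational function with $\delta$ distinct finite zeros and poles, one of which has multiplicity not divisible by the order of $\chi$. Then $|\sum_z\chi(g(z))\psi(z)|\le\delta\sqrt Q$. For trivial $\psi$ the bound is $(\delta-1)\sqrt Q$.
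\item (\cite{PS}) If $\xi\in\F_{Q^2}\setminus\F_Q$, $\chi$ is a nontrivial character of $\F_{Q^2}^*$ and $\psi$ is an additive character of $\F_Q$, then $|\sum_{z\in\F_Q}\chi(\xi+z)\psi(z)|\le2\sqrt Q$.
\end{enumerate}
Averaging over $\psi$ shows that the bounds $\delta\sqrt Q$ and $2\sqrt Q$ also hold for the sums of $\chi(g(z))$ and $\chi(\xi+z)$ over any additive subgroup of $\F_Q$.

\section{Constant coefficients of divisors of $F(x^n)$}

In this section we prove a converse to the last statement of Proposition \ref{prop:rank}. Let $p$ be the characteristic and put $\vartheta=(q^n-1)/(q-1)$.

\begin{theorem}\label{th:const}
Let $1\le k<n$ and $\N(\lambda)=(-1)^{sk(n-1)}F_0^k$. The number of $g\in\cD_k$ with constant coefficient $g_0=\lambda$ is congruent to $1$ modulo $p$.
\end{theorem}

\begin{proof}
Put $\Sigma_k(j)=\sum_{g\in\cD_k}g_0^j\in\LL$. Each $g_0/\lambda$ is a $\vartheta$-th root of unity, so $\sum_{j=0}^{\vartheta-1}\lambda^{-j}\Sigma_k(j)$ is $\vartheta$ times the required number. Both $\vartheta$ and the Gaussian binomial coefficient $|\cD_k|$ are $1$ modulo $p$. It therefore suffices to prove that $\Sigma_k(j)=0$ whenever $\vartheta\nmid j$.

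For $0\ne w\in V$, let $h_w\in\cD_1$ be the divisor that kills $w$, and put $\Delta(w)=\det_\LL(w,xw,\dots,x^{s-1}w)\neq0$. This is a form of degree $s$ in the $\K$-coordinates of $w$. Computing $\det_\LL(xw,\dots,x^sw)$ from the semilinearity of $x$, and again from $h_ww=0$, shows that $h_w$ has constant coefficient $\kappa\Delta(w)^\sigma/\Delta(w)$, with $\kappa$ independent of $w$.

The character $z\mapsto(z^\sigma/z)^j$ of $\LL^*$ is nontrivial, so it equals $z\mapsto z^{\mu}$ with $0<\mu<q^n-1$ and $q-1\mid\mu$. Write the sum of the base-$q$ digits of $\mu$ as $(q-1)r(j)$. Then $r(j)+r(-j)=n$.

The left multiples in $\cD_k$ of a given $g'\in\cD_{k-1}$ are the polynomials $h_wg'$ with $0\ne w\in g'V$, each arising from $q^s-1$ vectors $w$. Each $g\in\cD_k$ has $(q^{sk}-1)/(q^s-1)\equiv1\pmod p$ right divisors in $\cD_{k-1}$. Hence
\[
\Sigma_k(j)=-\sum_{g'\in\cD_{k-1}}(\kappa g'_0)^j\sum_{w\in g'V}\Delta(w)^\mu .
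\]
The function $\Delta^\mu$ is given by a polynomial of degree $s(q-1)r(j)$, and $\dim_\K g'V=s(n-k+1)$. By (F1), $\Sigma_k(j)=0$ if $r(j)\le n-k$.

Otherwise $r(-j)<k$, and the same argument gives $\Sigma_{n-k}(-j)=0$. Passing to the cofactor in $F(x^n)$ is a bijection $\cD_k\to\cD_{n-k}$ that replaces $g_0$ by $F_0/g_0$. Thus $\Sigma_k(j)=F_0^j\,\Sigma_{n-k}(-j)=0$.
\end{proof}

\begin{corollary}\label{cor:iff}
The code $\C_{F,k}(U)$ is MRD if and only if $U$ is admissible.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:rank}. If $0\neq(a,b)\in U$ and $\N(a)=\N(b)$, choose $g\in\cD_k$ with $g_0=\theta a/b$. Then $bg$ is a codeword of rank $n-k$.
\end{proof}

\section{Two new families of admissible subspaces}\label{sec:new}

The \textbf{Dickson matrix} of $\varphi(z)=\sum_jc_jz^{q^j}$ is $\Phi=(c_{j-i}^{q^i})_{i,j\in\Z/n}$. Write $\Phi_S$ for its principal minors, with $\Phi_\emptyset=1$. For $Y=\mathrm{diag}(Y_0,\dots,Y_{n-1})$ we have
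\begin{equation}\label{eq:minors}
\det\big((I-Y)\Phi+Y\big)=\sum_S\Phi_S\prod_{i\in S}(1-Y_i)\prod_{i\notin S}Y_i .
\end{equation}
The products on the right are linearly independent and add up to $1$.

\begin{theorem}\label{th:T3}
Let $n=3$ and $c\in\K\setminus\{0,1\}$. Let $u,v,\alpha,\beta\in\LL^*$ satisfy
\[
uv^q=c(c-1),\qquad \N(u)\notin\{c^2(c-1),\,c(c-1)^2\},\qquad (c-1)\N(\alpha)=c\,\N(\beta),
\]
and put $\varphi(z)=cz+uz^q+vz^{q^2}$. Then $\{(\alpha(\varphi(z)-z),\beta\varphi(z)):z\in\LL\}$ is admissible.
\end{theorem}

\begin{proof}
The principal minors of $\Phi$ of sizes $1$ and $2$ all equal $c$, and
\begin{equation}\label{eq:det3}
\det\Phi-c=\big(\N(u)-c^2(c-1)\big)\big(\N(u)-c(c-1)^2\big)/\N(u)\ne0 .
\end{equation}
So \eqref{eq:minors} equals $c+(1-c)\prod Y_i+(\det\Phi-c)\prod(1-Y_i)$. Let $Z$ be a vector of indeterminates, $W=\Phi Z$ and $Y_i=W_i/(W_i-Z_i)$. Then $(I-Y)\Phi+Y$ kills $Z$, so its determinant vanishes. Clearing denominators and setting $Z_i=z^{q^i}$ gives
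\[
c\,\N(\varphi(z)-z)-(c-1)\N(\varphi(z))=(\det\Phi-c)\N(z),
\]
which is nonzero for $z\neq0$.
\end{proof}

\begin{theorem}\label{th:T4}
Let $n=4$, let $q$ be odd, and write $\bar z=z^{q^2}$. Let $\epsilon\in\K\setminus\{0,\pm1\}$ and $\N(\alpha)=(1-\epsilon^2)^2\N(\beta)\ne0$. Then $\{(\alpha z,\beta(z+\epsilon\bar z)):z\in\LL\}$ is admissible.
\end{theorem}

\begin{proof}
Choose $\omega\neq0$ with $\bar\omega=-\omega$. Then $w=\omega^2$ is a nonsquare in $\F_{q^2}$, so $w^{q+1}$ is a nonsquare in $\K$. For $z=u+\omega v$ with $u,v\in\F_{q^2}$ we have $\N(z)=(u^2-wv^2)^{q+1}$ and $z+\epsilon\bar z=(1+\epsilon)u+(1-\epsilon)\omega v$. Hence
\[
\N(z+\epsilon\bar z)-(1-\epsilon^2)^2\N(z)=4\epsilon\Big(\big((1+\epsilon)u^{q+1}\big)^2-w^{q+1}\big((1-\epsilon)v^{q+1}\big)^2\Big),
\]
which vanishes only for $u=v=0$.
\end{proof}

The parameters exist for all $q\ge4$ in Theorem \ref{th:T3} and for all odd $q\ge5$ in Theorem \ref{th:T4}. We say that these subspaces, and their images under $(a,b)\mapsto(a,b^\rho)$ with $\rho\in\mathrm{Gal}(\LL/\K)$, are of \textbf{type $T_3$} and \textbf{type $T_4$}, respectively. Each of them gives an MRD code for every $F$ and $k$.

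\section{Classification of the linear codes}

\begin{theorem}\label{th:linear}
Let $n\ge3$ and $q>2n^4$. Every admissible $\K$-subspace is of type $S$, $D$, $T_3$ or $T_4$.
\end{theorem}

We keep these assumptions on $n$ and $q$ throughout the section. We will encode $U$ by a polynomial, and first study polynomials of that kind.

\subsection{Multi-affine polynomials without zeros of a given norm}

Indices are taken modulo $n$. Let $\tau$ act on $\overline\K[X_0,\dots,X_{n-1}]$ by raising coefficients to the $q$-th power and sending $X_i$ to $X_{i+1}$. A polynomial fixed by $\tau$ is called \textbf{invariant}. We evaluate it at $\lambda\in\LL$ by setting $X_i=\lambda^{q^i}$; in coordinates for $\lambda$ it becomes a polynomial over $\K$. A polynomial is \textbf{multi-affine} if it is a combination of the monomials $X^S=\prod_{i\in S}X_i$. Put $\Lambda=X_0\cdots X_{n-1}$.

\begin{lemma}\label{lem:factor}
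Let $D$ be invariant and multi-affine, with $D\notin\langle1,\Lambda\rangle$. Suppose that $D$ has no zero $\lambda\in\LL$ of norm $\nu\in\K^*$. Then
\[
D=G\,G^\tau\cdots G^{\tau^{m-1}}+\mu(\Lambda-\nu),
\]
where $2\le m\mid n$, $\mu\in\K$, and $G\in\LL[X_0,X_m,\dots,X_{n-m}]$ is multi-affine, absolutely irreducible, fixed by $\tau^m$ and not a monomial.
\end{lemma}

\begin{proof}
After rescaling the variables we may assume $\nu=1$. Substitute $X_i=Z_{i+1}/Z_i$ and put $P=Z_0\cdots Z_{n-1}D$. This is an invariant form of degree $n$, and $P(z)=\N(z)D(z^{q-1})\ne0$ for $z\in\LL^*$. It is irreducible over $\K$ by (F1), and not absolutely irreducible by (F2). So, up to a constant, $P$ is the product of the $m\ge2$ conjugates of an absolutely irreducible form $P_0$ of degree $n/m$. The only invariant monomial of degree $n$ is $Z_0\cdots Z_{n-1}$, and $D\notin\langle1,\Lambda\rangle$. Hence neither $P$ nor $P_0$ is a monomial.

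Let $d(i,j)$ be the difference between the largest and the smallest degree in the variables $Z_{i+1},\dots,Z_j$ of a monomial of $P_0$. The quotient of two monomials of $P_0$ has the form $\prod X_l^{x_l}$, with $(x_l)$ unique up to adding a constant, and its degree in these variables is $x_i-x_j$. So $d$ is a nonzero pseudometric on $\Z/n$, invariant under translation by $m$. The corresponding quantity is additive in products, and is at most $2$ for $P$. Therefore
\begin{equation}\label{eq:width}
\sum_{i=0}^{m-1}d(i,i+h)\le2\qquad\text{for all }h .
\end{equation}
Moreover $d(i,i+m)\ne1$. Indeed, the translates of a monomial of $P_0$ by multiples of $m$ are monomials of $P_0$, and their degrees in $Z_{i+1},\dots,Z_{i+m}$ average to $1$. So these degrees are all $1$, or take values on both sides of $1$.

We claim that, after replacing $P_0$ by a conjugate, for all $i,j\not\equiv0\pmod m$ we have
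\begin{equation}\label{eq:claim}
d(i,j)=0\quad\text{and}\quad d(0,j)=1 .
\end{equation}
Suppose first that some $d(i,i+m)$ equals $2$, say $d(0,m)=2$. By \eqref{eq:width}, $d(j,j+m)=0$ for $j\not\equiv0$. For $h\not\equiv0$ we get $d(m,h)=d(0,h-m)=d(0,h)$, so $d(0,h)\ge1$ by the triangle inequality. Likewise $d(-h,0)\ge1$. These are two different terms of \eqref{eq:width}. So both equal $1$ and the others vanish, which proves \eqref{eq:claim}.

Otherwise $d$ descends to $\Z/m$. By the triangle inequality at least two of the numbers $d(i,i+1)$ are nonzero. By \eqref{eq:width} exactly two are, and they equal $1$. They cut $\Z/m$ into two arcs. If the shorter arc has $h$ elements, then the sum in \eqref{eq:width} is $2h$. So $h=1$, and \eqref{eq:claim} holds again.

By \eqref{eq:claim} we can normalise $x_j=0$ for $j\not\equiv0$, and each remaining $x_i$ then takes two consecutive values. Thus $P_0$ is a Laurent monomial times a multi-affine polynomial $G(X_0,X_m,\dots)$ divisible by no variable. These variables are part of a coordinate system on the torus $\Lambda=1$, so $G$ is irreducible and unique up to a scalar. We scale it so that $G^{\tau^m}=G$.

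On the torus, $D$ equals $GG^\tau\cdots G^{\tau^{m-1}}$ times an invariant unit. Such a unit is a constant in $\K^*$, hence a norm from $\F_{q^m}$, and we absorb it into $G$. Finally, two multi-affine polynomials that agree on the torus differ by a multiple of $\Lambda-1$.
\end{proof}

An \textbf{interval} is a nonempty proper subset of $\Z/n$ consisting of consecutive residues.

\begin{lemma}\label{lem:two}
In Lemma \ref{lem:factor} with $\nu=1$, suppose that $X^S$ occurs in $D$ for some interval $S$. Then $m=n$ or $m=n/2$. In the latter case $X_0$ occurs in $G$.
\end{lemma}

\begin{proof}
Let $n'=n/m\ge2$. As $S$ is not a union of classes modulo $m$, the polynomial $G$ has a term given by an interval of $m\Z/n\Z\cong\Z/n'$. This proves the last statement.

Suppose $n'\ge3$. We apply Lemma \ref{lem:factor} to $G$ and the extension $\LL/\F_{q^m}$, for each $\nu\in\F_{q^m}$ of norm $1$ over $\K$. We obtain $G=H_\nu+\mu_\nu(\Lambda'-\nu)$, where $\Lambda'$ is the product of the variables of $G$ and $H_\nu$ has $m_\nu\geq 2$ factors. Since $G$ is irreducible, $\mu_\nu\ne0$. There are more than $n$ values of $\nu$, so $m_\nu=m_{\nu'}$ for some $\nu\neq\nu'$.

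Write $H_\nu=G_1G_2$ and $H_{\nu'}=G_1'G_2'$, where $G_1$ and $G_1'$ are the first factors. Then $G_1G_2-G_1'G_2'=c+c'\Lambda'\neq0$. Regard both sides as tensors in the two groups of variables. If the right side had rank one, then $G_1$ would be proportional to $G_1'$, or $G_2$ to $G_2'$, and that factor would divide a monomial. This is impossible, so the rank is two. Then each of $G_1,G_2$ is a combination of $1$ and the product of all its variables.

A product of two non-monomials in disjoint variables has at least four terms, so $m_\nu=2$. Hence every term of $G$ is given by a union of parity classes of $\Z/n'$. No such union is an interval, a contradiction.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $n=2t\geq4$, $\LL'=\F_{q^t}$ and $\bar z=z^{q^t}$. Let $g,g'\in\LL'$ and $h\in\LL^*$, with $h\bar h\ne gg'$. Suppose that $g+h\lambda+\bar h\bar\lambda+g'\lambda\bar\lambda\ne0$ whenever $\N(\lambda)=1$. Then either $g=g'=0$, or all of the following hold: $t=2$, $q$ is odd, $g^{q+1}=g'^{\,q+1}\ne0$, the element $\xi=h\bar h/(gg')$ lies in $\K$, and $\xi(\xi-1)$ is a nonzero square in $\K$.
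\end{lemma}

\begin{proof}
Let $\nu\in\LL'$ have norm $1$ over $\K$. Then $Q_\nu=Y^2+(g+g'\nu)Y+h\bar h\nu$ has two distinct roots in $\LL'$. Otherwise its roots are $y,\bar y$ for some $y\in\LL$, and $\lambda=y/h$ violates the hypothesis. So the degree two map
\[
f(Y)=-Y(Y+g)/(g'Y+h\bar h)
\]
takes a value of norm $1$ at $2(q^t-1)/(q-1)$ points of $\LL'$.

Assume $(g,g')\neq(0,0)$, so that $f$ has a simple finite zero or pole. Counting these points with the characters of $\K^*$ and using (F4) gives $2(q^t-1)\le q^t+2(q-2)q^{t/2}$. Hence $q^{t/2}<2q$, and $t=2$.

Let $f^{(q)}$ be obtained by raising the coefficients of $f$ to the $q$-th power. The curve $f(Y)f^{(q)}(Y')=1$ has bidegree $(2,2)$, hence arithmetic genus one. For the $\K$-structure that exchanges the two factors, it has at least $2(q+1)>q+1+2\sqrt q$ rational points $(y,y^q)$. So it is geometrically reducible. It is the fibre product of the separable double covers $f$ and $1/f^{(q)}$, which are therefore isomorphic. Thus the branch locus of $f$ is stable under $\nu\mapsto\nu^{-q}$. For even $q$ this locus is the single point $g/g'$. That point then has norm $1$ while $Q_{g/g'}$ has a double root, a contradiction.

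So $q$ is odd, and the branch points are the two distinct zeros in $\mathbb P^1$ of the discriminant $\delta(\nu)=(g+g'\nu)^2-4h\bar h\nu$. Their stability gives $gg'\ne0$ and $\delta(\nu)^q=g^{2q}(g'\nu)^{-2}\delta(\nu)$ whenever $\nu^{q+1}=1$. With $\zeta=g'\nu/g$ this becomes
\[
\delta(\nu)^{q+1}=(g^{q+1}w)^2,\qquad w=\zeta+\zeta^{-1}+2-4\xi .
\]
As $\delta(\nu)$ is a nonzero square in $\LL'$, we get $w\in\K^*$ for all $\zeta$ of norm $\kappa=(g'/g)^{q+1}$. The equation $w^q=w$ reads $\kappa/\zeta+\zeta/\kappa-4\xi^q=\zeta+1/\zeta-4\xi$. It has $q+1>2$ solutions, so $\kappa=1$ and $\xi\in\K$. Since $w\neq 0$, the polynomial $Z^2+(2-4\xi)Z+1$ has no root of norm $1$. Its discriminant $16\xi(\xi-1)$ is therefore a nonzero square in $\K$.
\end{proof}

\subsection{Proof of Theorem \ref{th:linear}}

We need one fact about Dickson matrices.

\begin{lemma}\label{lem:tournament}
Let $\Phi$ be a Dickson matrix of size $n\geq3$ whose nonempty proper principal minors all equal $c\in\K\setminus\{0,1\}$. If $\det\Phi\ne c$, then $n=3$.
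\end{lemma}

\begin{proof}
Suppose $n\ge4$. We have $\Phi_{ij}\Phi_{ji}=c(c-1)$ for $i\ne j$. Let $I+\Gamma$ be the Schur complement of the entry $\Phi_{00}$. Its proper principal minors equal $1$ and its determinant does not. So the nonempty proper principal minors of $\Gamma$ vanish, and $\det\Gamma\ne0$.

Consider the digraph on $\{1,\dots,n-1\}$ with an arc $i\to j$ when $\Gamma_{ij}\ne0$. It contains a cycle, and a shortest cycle yields a nonzero principal minor. So the shortest cycle has length $n-1$. For $i\neq j$,
\[
\Gamma_{ij}=0\iff\Phi_{i0}\Phi_{0j}\Phi_{ji}=c^2(c-1).
\]
This cannot hold for both $(i,j)$ and $(j,i)$, as the product of the two left sides is $c^3(c-1)^3$. The digraph is thus a tournament, so it contains a $3$-cycle, and $n=4$. But $\Phi_{10}\Phi_{02}\Phi_{21}$ is the $q$-th power of $\Phi_{10}\Phi_{03}\Phi_{31}$. Hence $\Gamma_{12}=0$ if and only if $\Gamma_{13}=0$, and the vertex $1$ lies on no cycle. This is a contradiction.
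\end{proof}

\begin{proof}[Proof of Theorem \ref{th:linear}]
We may assume that neither projection of $U$ is zero. The maps $A_i(a,b)=a^{q^i}$ and $B_i(a,b)=b^{q^i}$ lie in the $n$-dimensional $\LL$-space $\mathrm{Hom}_\K(U,\LL)$. Put
\[
D=\det(B_0-X_0A_0,\dots,B_{n-1}-X_{n-1}A_{n-1}),
\]
computed on a $\K$-basis of $U$ and scaled to be invariant. Up to that scalar, $D(\lambda)$ is a Moore determinant, and it vanishes if and only if $b=\lambda a$ for some nonzero $(a,b)\in U$. So $D$ has no zero of norm $1$.

Let $r$ be the dimension of the first projection. If $r<n$, then $A_0,\dots,A_{r-1}$ form a basis of the maps vanishing on $U\cap(0\times\LL)$, and $B_r,\dots,B_{n-1}$ are independent on this subspace. So $X_0\cdots X_{r-1}$ occurs in $D$. If $r=n$, then $b=\sum c_ja^{q^j}$ on $U$. Replacing $b$ by a conjugate we may assume $c_0\ne0$, and then $X_1\cdots X_{n-1}$ occurs in $D$.

Lemmas \ref{lem:factor} and \ref{lem:two} now give $D=G\cdots G^{\tau^{m-1}}+\mu(\Lambda-1)$ with $m\in\{n,n/2\}$. Let $\tilde G(a,b)=\N_{\LL/\F_{q^m}}(a)\,G(b/a)$, viewed as a polynomial expression in the conjugates of $a$ and $b$. The corresponding homogenisation of $D$ vanishes on $U$, so
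\begin{equation}\label{eq:onU}
\N_{\F_{q^m}/\K}\big(\tilde G(a,b)\big)=\mu\big(\N(a)-\N(b)\big)\qquad\text{for }(a,b)\in U .
\end{equation}

\emph{Case $m=n$.} Here $\tilde G=\alpha b-\beta a$ with $\alpha\beta\ne0$. If $\mu=0$, then $U$ is of type $S$. If $\mu\ne0$, then $z=\alpha b-\beta a$ is a bijection $U\to\LL$ by \eqref{eq:onU}. Write $\alpha b=\varphi(z)$, so that $\beta a=\varphi(z)-z$. In the variables $Y_i=(\alpha/\beta)^{q^i}X_i$, the polynomial $D$ is proportional both to \eqref{eq:minors} and to
\[
\prod(1-Y_i)+\mu'\Big(\prod Y_i-\kappa\Big),\qquad\kappa=\N(\alpha/\beta),\quad\mu'\ne0 .
\]
Comparing coefficients gives $\kappa\ne1$, $\Phi_S=c:=\kappa/(\kappa-1)$ for all nonempty proper $S$, and $\det\Phi\ne c$. By Lemma \ref{lem:tournament}, $n=3$. Then $\varphi=cz+uz^q+vz^{q^2}$ with $uv^q=c(c-1)$, and \eqref{eq:det3} shows that $U$ is of type $T_3$.

\emph{Case $m=t=n/2$.} Here $G=g+hX_0+\bar hX_t+g'X_0X_t$ satisfies the hypotheses of Lemma \ref{lem:circle}. In the second alternative of that lemma, we multiply $b$ by an element of norm $1$ and rescale $D$ so that $g=g'=1$. We first prove that $\mu=0$.

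If $g=g'=0$ and $\mu\ne0$, then $\Lambda$ occurs in $D$, so $r=n$ and $X_1\cdots X_{n-1}$ occurs in $D$. But the terms of $D$ have degree $0$, $t$ or $n$, a contradiction.

If $t=2$ and $g=g'=1$, write $D=D_{00}+D_{10}X_0+D_{01}X_1+D_{11}X_0X_1$. Put $[\ell,\ell']=\det(\ell,\ell',B_2-X_2A_2,B_3-X_3A_3)$. By the three-term Pl\"ucker relation, $D_{10}D_{01}-D_{00}D_{11}$ is proportional to $[A_0,B_0][A_1,B_1]$, a product of two multi-affine polynomials. (This test for determinantal polynomials is the one used in \cite{AV}.) With $X_2=hY$ and $X_3=h^qZ$ we compute
\[
D_{10}D_{01}-D_{00}D_{11}=\mu h^{q+1}\big(1+Y+Z+\mu YZ-\xi YZ(Y+Z)-\xi^2Y^2Z^2\big).
\]
Suppose $\mu\neq0$. As $Y^2$ and $Z^2$ do not occur, the last factor must equal
\[
(1+Y+Z+cYZ)(1+c'YZ)\quad\text{or}\quad(1+Y+cYZ)(1+Z+c'YZ).
\]
The first option gives $c'=-\xi$, $c=\xi$ and $\mu=c+c'=0$. The second gives $c=c'=-\xi$ and $\xi^2=-\xi^2$. Both are impossible.

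So $\mu=0$, and by \eqref{eq:onU} the nondegenerate quadratic form $\tilde G$ on the $4$-dimensional $\LL'$-space $\LL^2$ vanishes on $U$. It then vanishes on the $\LL'$-span of $U$, which therefore has dimension at most $2$. Hence $U$ is an $\LL'$-subspace.

If $g=g'=0$, then neither $1$ nor $\Lambda$ occurs in $D$. So $U$ meets both coordinate axes and is of type $D$. If $g=g'=1$, then $r=n$, and $\tilde G=0$ says that $a\mapsto b+\bar ha$ is a similitude of $\N_{\LL/\LL'}$ with multiplier $\xi-1$. So it is $a\mapsto\gamma a$, which gives type $S$, or $a\mapsto\gamma\bar a$ with $\gamma\bar\gamma=\xi-1$. In the latter case $\N_{\LL/\LL'}(\gamma/\bar h)=(\xi-1)/\xi=\epsilon^2$ for some $\epsilon\in\K\setminus\{0,\pm1\}$. Choose $\alpha$ with $-\gamma\bar\alpha/(\bar h\alpha)=\epsilon$, and put $a=\alpha z$ and $\beta=-\bar h\alpha$. Then $b=\beta(z+\epsilon\bar z)$ and $\N(\alpha/\beta)=\xi^{-2}=(1-\epsilon^2)^2$. So $U$ is of type $T_4$.
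\end{proof}

\section{Classification of the additive codes}

Most codes of type $S$, and all those of \cite{LMSV}, are linear only over a proper subfield of $\K$. We now treat this situation by a different method.

\begin{theorem}\label{th:additive}
For $n\ge40$ and $e\ge1$ there is a constant $c(n,e)$ with the following property. If $q=q_0^e$ and $q_0\ge c(n,e)$, then every admissible $\F_{q_0}$-subspace of $\LL^2$ is of type $S$ or $D$.
\end{theorem}

In this section $M=ne$, $\tau$ is the $q_0$-th power map, and dimensions are taken over $\F_{q_0}$. Every $\F_{q_0}$-linear operator on $\LL$ is uniquely of the form $\sum_{i\in\Z/M}c_i\tau^i$. A \textbf{window} of length $d$ is a set $[i,i+d]\subseteq\Z/M$. A nonzero operator supported on such a window is called \textbf{$d$-short}; its kernel has dimension at most $d$. Given $j$ windows, the starting points of two consecutive ones are at least $M/j$ apart. Hence a nonzero operator $\Theta$ supported on $j$ windows of length $d$ satisfies
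\begin{equation}\label{eq:kernel}
\dim\ker\Theta\le(1-1/j)M+d .
\end{equation}
We write $A_i=\tau^ia$ and $B_i=\tau^ib$, regarded as linear forms on a subspace of $\LL^2$. For an operator $\alpha$ we put $\alpha^{(i)}=\tau^i\alpha\tau^{-i}$. The subspace $U$ is assumed admissible, and $q_0$ large.

\subsection{Three lemmas}

\begin{lemma}\label{lem:key}
Let $U'\le U$ with $\dim U'>2e+2$, and let $e\mid h$. Neither of the following can hold on $U'$.
\begin{enumerate}[(a)]
\item The forms $A_0,\dots,A_e,B_h,\dots,B_{h+e}$ are independent, and no other $A_i$ or $B_i$ lies in their span.
\item The first projection of $U'$ has dimension $1$, the forms $A_0,B_h,\dots,B_{h+e}$ are independent, and no other $B_i$ lies in their span.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Z\subseteq\mathbb P(U')$ be defined by the $e$ conjugate equations
\[
\prod_{i\equiv j\ (\mathrm{mod}\ e)}A_i=\prod_{i\equiv j\ (\mathrm{mod}\ e)}B_i,\qquad0\le j<e .
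\]
It is defined over $\F_{q_0}$ and has no rational point, since $U$ is admissible.

Suppose that (a) or (b) holds. Choose a geometric point $P$ at which exactly those $A_i,B_i$ vanish that lie in the span of the listed forms. The listed forms are part of a regular system of parameters at $P$. After multiplying $B_h,\dots,B_{h+e-1}$ by units, the local equations of $\mathcal Z$ are
\begin{align*}
&\text{(a)}\quad B_hB_{h+e}=A_0A_e,\qquad B_{h+j}=A_j\quad(0<j<e),\\
&\text{(b)}\quad B_hB_{h+e}=A_0^n,\qquad\ \ \ B_{h+j}=A_0^n\quad(0<j<e).
\end{align*}
In both cases the completed local ring is a domain. So exactly one geometric component $\mathcal Z^*$ of $\mathcal Z$ passes through $P$.

For $i=0,1$, let $\Pi_i$ be the linear space $A_i=\dots=A_{i+e-1}=B_{h+i}=\dots=B_{h+i+e-1}=0$. It lies in $\mathcal Z$ and contains $P$, so $\mathcal Z^*$ is the only component containing it. Frobenius maps $\Pi_0$ to $\Pi_1$, and therefore fixes $\mathcal Z^*$. As $\deg\mathcal Z^*\le n^e$, (F3) gives a rational point, a contradiction.
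\end{proof}

\begin{lemma}\label{lem:short}
If $\alpha a=\beta b$ on $U$ for some $9e$-short operators $\alpha,\beta$, then $U$ is of type $S$.
\end{lemma}

\begin{proof}
Put $d=9e$. Write $\alpha=\alpha_0\tau^i$ and $\beta=\beta_0\tau^j$ with $\alpha_0,\beta_0\in\LL[\tau]$ of degree at most $d$, and use the coordinates $(a',b')=(\tau^ia,\tau^jb)$. A dimension count gives nonzero $f,g\in\LL[\tau]$ of degree at most $d$ with $\alpha_0f=\beta_0g$. After cancelling their greatest common right divisor, $f$ and $g$ have no common nonzero root in $\overline\LL$. Both $U$ and $U^*=\{(f(z),g(z)):z\in\LL\}$ have dimension $M$. They lie in the solution space of $\alpha_0a'=\beta_0b'$, which has dimension at most $M+d$. So $Z=\{z\in\LL:(f(z),g(z))\in U\}$ has dimension at least $M-d$.

Fix $(a_0',b_0')\in U$. The polynomials $f_1=a_0'+f(z)$ and $g_1=b_0'+g(z)$ have degree at most $q_0^d$, and the multiplicities of their roots are powers of $p$. Suppose that their sets of roots differ. For a nontrivial character $\chi$ of $\K^*$, the function $\chi(\N(a)/\N(b))$ equals $\chi_1(a')\chi_2(b')$ with $\chi_1,\chi_2$ nontrivial. By (F4), its sum over the points $(f_1(z),g_1(z))$, $z\in Z$, has absolute value at most $2q_0^{d+M/2}$. Since $M/2\ge2d+e+1$, we have
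\[
|Z|-2q_0^d>2(q-2)q_0^{d+M/2}.
\]
So one of these points of $U$ satisfies $\N(a)=\N(b)\ne0$, a contradiction.

Hence $f_1$ and $g_1$ always have the same roots. For $(a_0',b_0')=0$ this shows that $f$ and $g$ are monomials. For arbitrary $(a_0',b_0')$ the common root then lies in $\LL$, so $(a_0',b_0')\in U^*$. Thus $U=U^*$ is of type $S$.
\end{proof}

\begin{lemma}\label{lem:small}
If a projection of $U$ is nonzero and has dimension at most $M/2+e$, then $U$ is of type $D$.
\end{lemma}

\begin{proof}
Say it is the first projection. Then $V_0=\{b:(0,b)\in U\}$ has dimension at least $M/2-e$. Fix $(a_0,b_0)\in U$ with $a_0\ne0$, and apply Lemma \ref{lem:key}(b) with $h=0$ to the span of $(a_0,b_0)$ and $0\times V_0$. As $B_0,\dots,B_e$ are independent on $V_0$, we get $\tau^l=\alpha$ on $V_0$, where $e<l<M$ and $\alpha\neq0$ is supported on $[0,e]$.

The operator $\tau^l-\alpha$ is supported on $[0,l]$ and also on $[l,M+e]$. Hence $-2e\le2l-M\le4e$. Then $\tau^{2l}-\alpha^{(l)}\alpha$ is supported on $[-2e,4e]$ and kills $V_0$, so it is zero. It follows that $\alpha$ is a monomial $c\tau^i$ with $l-i=M/2$. Therefore $V_0\subseteq\gamma\LL'$ for some $\gamma\in\LL^*$, where $[\LL:\LL']=2$.

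If $b_0\notin\gamma\LL'$, then (F5) gives $|\sum_{v\in V_0}\chi(\N(b_0+v))|\le2q^{n/4}$ for every nontrivial character $\chi$ of $\K^*$. As $|V_0|\ge q^{n/2-1}>2q^{n/4+1}$, some $v\in V_0$ satisfies $\N(b_0+v)=\N(a_0)$, a contradiction. So the second projection of $U$ lies in $\gamma\LL'$. Exchanging the two projections, the first lies in some $\gamma'\LL'$, and so $U=\gamma'\LL'\times\gamma\LL'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:additive}}

Suppose that $U$ is of neither type. By Lemma \ref{lem:small}, both projections have dimension greater than $M/2+e$. By \eqref{eq:kernel}, neither is killed by a nonzero operator supported on two windows of length $e$. By Lemma \ref{lem:short}, there is no relation $\alpha a=\beta b$ with $\alpha,\beta$ both $9e$-short.

Let $e\mid h$. The forms in Lemma \ref{lem:key}(a) are then independent, so another form lies in their span. This gives a relation on $U$,
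\begin{equation}\label{eq:rel}
\alpha_ha+\beta_h\tau^hb=\tau^{l_h}c_h,\qquad c_h\in\{a,b\},
\end{equation}
where $\alpha_h,\beta_h\in\LL[\tau]$ have degree at most $e$. By the previous paragraph, both are nonzero.

Exchanging $a$ and $b$ if necessary, the relation for $h=0$ reads
\[
\beta b=(\tau^l-\alpha)a,\qquad\alpha=\alpha_0,\quad\beta=\beta_0,\quad l=l_0 .
\]
Since $\dim\ker\beta\le e$, the first projection has dimension at least $M-e$. Since $\tau^l-\alpha$ is not $9e$-short, $l$ is at distance more than $8e$ from $0$ in $\Z/M$. Among the $n$ multiples $h$ of $e$, at most $34$ are within distance $8e$ of $0$ or $-l$. So we can choose $h$ such that $0$, $h$ and $h+l$ are pairwise more than $8e$ apart. Put $l'=l_h$.

We now eliminate $b$. Right divisibility of $\omega\beta_h$ by $\beta^{(h)}$, and of $\omega$ by $\beta^{(l')}$, imposes at most $2e$ linear conditions on $\omega\in\LL[\tau]$. So there is $\omega\neq0$ of degree at most $2e$ with $\omega\beta_h=\omega_1\beta^{(h)}$ and $\omega=\omega_2\beta^{(l')}$. Applying $\omega$ to \eqref{eq:rel} gives $\Theta a=0$ on $U$, where
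\[
\Theta=\omega\alpha_h-\omega_1\tau^h\alpha+\omega_1\tau^{h+l}-
\begin{cases}\omega\tau^{l'}&\text{if }c_h=a,\\ \omega_2\tau^{l'+l}-\omega_2\tau^{l'}\alpha&\text{if }c_h=b.\end{cases}
\]
Every summand is $4e$-short. The first three are supported on the windows of length $4e$ starting at $0$, $h$ and $h+l$. No window of length $4e$ meets two of these, so the remaining one or two summands cannot cancel all three. Hence $\Theta\ne0$, and \eqref{eq:kernel} gives $M-e\le\frac45M+4e$. This means $n\le25$, a contradiction. \qed

\section{Establishing the newness of the family for $n=4$}

The codes below have the same idealisers as $D_{4,s,2}$, so we distinguish them by their structure as bimodules over the idealisers.

\begin{theorem}\label{th:newness}
Let $U$ be as in Theorem \ref{th:T4}. For every $F$, the MRD code $\C=\C_{F,2}(U)\subseteq M_4(\F_{q^s})$ has both idealisers equal to $\LL'=\F_{q^2}$. It is not equivalent to any MRD code of type $S$ or $D$, over any base field.
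\end{theorem}

\begin{proof}
Put $d=2s$ and absorb $\theta$ into $\alpha$. Write $\C=\C_0\oplus\C_1$, where $\C_0$ and $\C_1$ consist of the even and the odd polynomials in $\C$. They are cut out by $\lambda A=A\lambda$ and $\lambda A=A\lambda^q$, for all $\lambda\in\LL'$.

If $g\C_1\subseteq\C_1$, then $g\in\C_1x^{-1}$ has degree at most $d-2$, and $gx^{d-1}\in\C_1$ forces $g\in\LL$. So $\lid(\C_1)=\LL$, and likewise $\rid(\C_1)=\LL$. The idealisers of $\C$ are fields containing $\LL'$, so they consist of even polynomials and preserve $\C_1$. Hence they lie in $\LL$, and the form of $U$ shows that they equal $\LL'$.

Let $\Psi$ be an equivalence from a code $\C'$ of type $S$ or $D$ onto $\C$. Say $\C'$ is built from $\F_{q_1^4}/\F_{q_1}$ and the subgroup $U'$. Its idealisers consist of constants, by \cite[Theorem 9]{She20} and \cite[\S5.4]{LSS}. So both equal $\F_{q^2}$ and meet the centre in $\F_q$. Thus $q\le q_1\le q^s$, and $\C'=\C_0'\oplus\C_1'$ decomposes in the same way, with $\lid(\C_1')=\F_{q_1^4}$. The map $\Psi$ sends $\{\C_0',\C_1'\}$ to $\{\C_0,\C_1\}$.

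\emph{Case $s\ge2$.} Let $g\in\lid(\C_0)$. From $gx^2,gx^{d-2}\in\C_0$ we get $g=g_{-2}x^{-2}+g_0+g_2x^2$. The extreme coefficients of the elements of $g\LL x^2$, and of $g\LL x^{d-2}$, give $\LL$-subspaces of $U$. These are zero, so $g\in\LL$ and $\lid(\C_0)=\LL'$. It follows that $\Psi(\C_1')=\C_1$, that $q_1=q$, and that $\Psi$ is semilinear for left multiplication by $\LL$.

In both codes, the largest left $\LL$-subspace is $\sum_{0<i<d}\LL x^i$ and the left $\LL$-span is $\sum_{0\le i\le d}\LL x^i$. So $\Psi$ induces a semilinear bijection $\psi$ of $\LL^2$ with $\psi(U')=U$. By Corollary \ref{cor:iff} applied to the $\LL$-lines, $\psi$ preserves the set $\N(a)=\N(b)$. Let $(a,b)\mapsto(c_1a+c_2b,c_3a+c_4b)$ be the linear part of $\psi$. Then $(c_1\lambda+c_2)^\vartheta-(c_3\lambda+c_4)^\vartheta$ is a constant multiple of $\lambda^\vartheta-1$. The coefficients of $\lambda$ and $\lambda^{1+q}$ show that either $c_1c_2=c_3c_4=0$ or $c_1/c_2=c_3/c_4$. The latter is impossible, so $\psi$ is monomial and $U$ is of type $S$ or $D$. This is false.

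\emph{Case $s=1$.} Now $q_1=q$. A code of type $S$ with left idealiser $\LL'$ has $\rho=\sigma^2$ and right idealiser $\LL$. So $\C'$ is of type $D$, and we may take $\C_0'=\LL'+\LL'\gamma x^2$. Let $\bar\omega=-\omega\neq0$. The left idealisers of $\C_0'$ and $\C_1'$ are generated over $\LL'$ by the anticommuting units $\gamma x^2$ and $\omega$, and so are the right idealisers. Transporting this by $\Psi$, each of $\lid(\C_0)$ and $\rid(\C_0)$ contains a unit that anticommutes with a generator of $\LL$ over $\LL'$. Such a unit lies in $\LL x^2$.

We have $\C_0=\LL'u_1+\LL'u_2$, where $u_1=\alpha+\beta(1+\epsilon)x^2$ and $u_2=\omega(\alpha+\beta(1-\epsilon)x^2)$. Hence $\lid(\C_0)\subseteq\LL'+\LL'u_2u_1^{-1}$ and $\rid(\C_0)\subseteq\LL'+\LL'u_1^{-1}u_2$. Here $x^4=-F_0$, and $u_1^{-1}$ is an $\LL'^*$-multiple of $\bar\alpha-\beta(1+\epsilon)x^2$. Up to that factor, the constant coefficients of $u_2u_1^{-1}$ and $u_1^{-1}u_2$ are
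\[
\omega\big(\alpha\bar\alpha\pm(1-\epsilon^2)F_0\beta\bar\beta\big).
\]
Both must lie in $\LL'$, so both vanish. This contradicts $\alpha\ne0$.
\end{proof}

Types $S$ and $D$ are closed under transposition up to equivalence, via the anti-isomorphism $\LL[x;\sigma]\to\LL[x;\sigma^{-1}]$. The other codes with these parameters listed in \cite[\S4.5]{LSS} have an idealiser of order $q^{4s}$. So $\C$ is inequivalent to all the codes listed there and to their transposes.

\begin{remark}
For $s=k=1$, type $T_3$ gives fields or twisted fields, by Menichetti's classification \cite{Men77}. We have not determined the isotopy classes of the semifields of types $T_3$ and $T_4$ in general.
\end{remark}

\begin{remark}
No comparable list exists over global fields. Let $\LL/\K$ be a cyclic extension of global fields. By Chebotarev's theorem, $\LL$ has a discrete valuation $v$ with $v\circ\sigma=v$. Any $\K$-linear map $\varphi=\sum c_i\sigma^i$ satisfies $v(\varphi(a))\ge v(a)+\min_iv(c_i)$. So, given $c\in\K^*$, we have $\N(a)\ne c\,\N(\eta\varphi(a))$ for all $a\ne0$ as soon as $v(\eta)$ is large. By \cite[\S3.2]{LSS}, a multiple of \emph{every} linear map can therefore replace $\eta a^\rho$ in the first construction of \cite{LSS}.
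\end{remark}

\begin{remark}
It is natural to ask whether every admissible subgroup is of type $S$ or $D$ for all $q$, once $n$ is large. In the proof of Theorem \ref{th:additive}, the size of the field is needed only to find a rational point on the component $\mathcal Z^*$ of Lemma \ref{lem:key}. We do not know how to do this over small fields.
\end{remark}

\end{document}
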